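\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=15cm,textheight=24cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{dfn*}{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cala}{\mathcal{A}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title{Existence of JSJ decompositions: a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of a theorem of Guirardel and Levitt: over any family of
subgroups, a finitely presented group has a JSJ tree with finitely generated edge and vertex
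stabilizers. The tree is found in one step, by maximizing the dimension of a space of lengths.
No accessibility theorem is used. The proof also covers relative decompositions.
\end{abstract}

\section{Introduction}

The theory of JSJ decompositions goes back to the work of Jaco--Shalen and Johannson on tori in
$3$-manifolds \cite{JS,Jo}. Versions for groups were obtained by Kropholler \cite{Kr} and Sela
\cite{Se}, and then, for various classes of edge groups, in \cite{RS,Bo,DS,FP}. Guirardel and
Levitt \cite{GL09,GL17} isolated a property shared by most of these splittings, took it as a
definition, and showed that finite presentability is enough to guarantee existence. This note
gives a simpler proof of their theorem.

\paragraph{Maximal trees.}
Let $G$ be a finitely generated group. Fix a family $\cala$ of subgroups such that conjugates and
subgroups of members of $\cala$ are again in $\cala$. An \emph{$\cala$-tree} is a $G$-tree all of
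whose edge stabilizers lie in $\cala$. A subgroup is \emph{elliptic} in a tree when it has a fixed
point, and $T$ \emph{dominates} $U$ when the vertex stabilizers of $T$ are elliptic in $U$.

\begin{dfn*}[\cite{GL09}]
Call an $\cala$-tree \emph{universally elliptic} when each of its edge stabilizers has a fixed point
in all $\cala$-trees. A \emph{JSJ tree} is a minimal universally elliptic tree which dominates all
universally elliptic trees.
\end{dfn*}

Any two JSJ trees have the same elliptic subgroups. As soon as there is one, they form a
deformation space in the sense of Forester \cite{Fo}, the \emph{JSJ deformation space} of $G$ over
$\cala$.

\paragraph{Existence.}
The following is Theorem 4.3 of \cite{GL09} and Theorem 2.16 of \cite{GL17}.

\begin{thm*}[Guirardel--Levitt]
Every finitely presented group has a JSJ deformation space over $\cala$, and some tree in this
space has finitely generated edge and vertex stabilizers.
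\end{thm*}

The proof in \cite{GL09,GL17} is a limiting argument. One reduces to a countable family of trees,
enumerates it, and builds an infinite sequence of refinements dominating its members one after the
other. Following Fujiwara and Papasoglu \cite{FP}, one then realizes this sequence by nested
patterns in a $2$-complex, and concludes by Dunwoody's bound on the number of non-parallel tracks
\cite[Theorem 2.2]{Du}.

\paragraph{A dimension count.}
We need no enumeration, no sequence of trees, and no bound on tracks. Map the vertices of a Cayley
complex $X$ equivariantly to a tree $T$. Each invariant choice of real lengths for the edges of $T$
assigns lengths to the finitely many edges of $X/G$. The vectors so obtained form a
finite-dimensional space $L(T)$. Take $T$ universally elliptic with $\dim L(T)$ maximal. Each
triangle of $X$ spans a tripod in $T$, and gluing these tripods together as prescribed by $X$ gives
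a tree $R$.

This tree $R$ dominates all universally elliptic trees. Indeed, a universally elliptic refinement
$\hat R$ of $R$ cannot have a larger space of lengths. So $R$ and $\hat R$ carry metrics assigning
the same lengths to the edges of $X$. A tripod is determined by its three side lengths, and
therefore $R$ maps equivariantly to $\hat R$.

The two constructions of trees used here are known: the refinement comes from \cite{GL09}, and $R$
is a form of Dunwoody's resolution \cite{Du}. Both are proved in full below. Our contribution is the
dimension argument which links them; see Subsection \ref{sec_other} for further references.

\medskip
Section \ref{sec_prel} introduces the space $L(T)$, and Section \ref{sec_ue} constructs the
refinement. The theorem is proved in Section \ref{sec_jsj}. Section \ref{sec_rel} deals with the
relative case.

\section{Preliminaries}\label{sec_prel}

Until Section \ref{sec_rel}, the group $G$ is finitely presented. We let $X$ be the universal cover
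of a finite simplicial $2$-complex with fundamental group $G$. Thus $G$ permutes the simplices of
$X$ freely, with finitely many orbits.

\subsection*{Trees}

Trees are simplicial, and $G$ acts on them without inversion. We write $V(T)$ and $E(T)$ for the
sets of vertices and unoriented edges, and $G_r$ for the stabilizer of a vertex or an edge $r$.

Unlike in \cite{GL09}, trees are not assumed to be minimal. This affects none of the notions above.
Indeed, since $G$ is finitely generated, the convex hull of the orbit of a vertex has finitely many
orbits of vertices. An invariant subtree with the fewest such orbits is minimal. It has the same
elliptic subgroups as the whole tree, as one sees by projecting fixed points onto it.

\subsection*{Marked trees}

A \emph{marking} of a tree $T$ is an equivariant map $f_T:V(X)\to V(T)$. Every tree has one, because
$G$ acts freely on $X$. Given a marking and a simplex $\sigma$ of $X$, let $T_\sigma\subset T$ be the
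convex hull of the images of the vertices of $\sigma$. It is a point, a segment or a tripod (possibly
degenerate), according as $\sigma$ is a vertex, an edge or a triangle. We have
$T_{g\sigma}=gT_\sigma$, and $T_\rho\subset T_\sigma$ if $\rho$ is a face of $\sigma$.

\subsection*{Weights and lengths}

A \emph{weight} on a marked tree $T$ is a $G$-invariant function $\lambda:E(T)\to\R$, of arbitrary
sign. It assigns to each edge $\eps$ of $X$ the length
\[
\ell_\lambda(\eps)=\sum_{e\subset T_\eps}\lambda(e).
\]
The function $\ell_\lambda$ is $G$-invariant, so we view it as a vector in $\R^n$, where $n$ is the
number of $G$-orbits of edges of $X$.

\begin{dfn}[Space of lengths]
$L(T)\subset\R^n$ is the image of the linear map $\lambda\mapsto\ell_\lambda$.
\end{dfn}

A positive weight $\lambda$ defines an invariant metric on $T$, for which $T_\eps$ has length
$\ell_\lambda(\eps)$.

\section{Universal ellipticity}\label{sec_ue}

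Universal ellipticity enters only through the following form of the blow-up construction of
\cite[Lemma 3.2]{GL09}.

\begin{lem}\label{lem_blow}
Given universally elliptic marked trees $R$ and $U$, there are a universally elliptic marked tree
$\hat R$ dominating $U$, and an equivariant injection $e\mapsto\hat e$ from $E(R)$ to $E(\hat R)$,
such that for every edge $\eps$ of $X$
\begin{equation}\label{eq_cross}
\hat e\subset\hat R_\eps\iff e\subset R_\eps .
\end{equation}
\end{lem}

We call the edges $\hat e$ \emph{horizontal}, and the other edges of $\hat R$ \emph{vertical}.

\begin{proof}
For $e\in E(R)$, the group $G_e$ fixes a vertex $u_e$ of $U$. Choose these vertices so that
$u_{ge}=gu_e$. Let $\hat R\subset R\times U$ be the union of the trees $\{v\}\times U$, for
$v\in V(R)$, and of the edges $\hat e=e\times\{u_e\}$. Let $G$ act diagonally, and use the marking
$(f_R,f_U)$.

Collapsing each tree $\{v\}\times U$ to a point gives $R$. So $\hat R$ is a tree, and $\hat e$
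separates two vertices exactly when $e$ separates their first coordinates. This proves
\eqref{eq_cross}. Each edge stabilizer of $\hat R$ fixes an edge of $R$ or of $U$, so $\hat R$ is a
universally elliptic $\cala$-tree. The second projection shows that it dominates $U$.
\end{proof}

\section{The JSJ deformation space}\label{sec_jsj}

\subsection{Existence}

\begin{thm}\label{thm_main}
A finitely presented group $G$ has a JSJ tree over $\cala$ with finitely generated edge and vertex
stabilizers. In particular, its JSJ deformation space over $\cala$ exists.
\end{thm}

Let $r$ be a vertex or an edge of a marked tree $R$. We denote by $X_r$ the graph whose vertices are
the simplices $\sigma$ of $X$ with $r\subset R_\sigma$, two of them being adjacent when one is a
proper face of the other. The next proposition is proved in Subsection \ref{sec_glue}.

\begin{prop}[Resolution]\label{prop_res}
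For every marked tree $T$ there is a marked tree $R$ such that:
\begin{enumerate}
\item there is an equivariant map $\pi:R\to T$, sending edges to edges, which maps each $R_\sigma$
isomorphically onto $T_\sigma$;
\item for every vertex or edge $r$ of $R$, the graph $X_r$ is non-empty and connected;
\item $R$ has finitely many orbits of edges, and its edge and vertex stabilizers are finitely
generated.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The point is a universally elliptic tree, and $\dim L(T)\le n$ for all $T$. So we may choose a
universally elliptic marked tree $T$ with $\dim L(T)$ maximal. Let $R$ be given by Proposition
\ref{prop_res}. It is universally elliptic, since its edge stabilizers fix edges of $T$. We show that
it dominates any universally elliptic tree $U$. A minimal subtree of $R$ is then the required JSJ
tree.

Mark $U$, and let $\hat R$ be given by Lemma \ref{lem_blow}. We have
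\[
L(T)\subset L(R)\subset L(\hat R).
\]
For the first inclusion, pull weights back by $\pi$. For the second, copy a weight of $R$ onto the
horizontal edges, extend it by $0$, and use \eqref{eq_cross}. By the choice of $T$, the three spaces
are equal.

Let $\nu$ be the weight on $\hat R$ equal to $1$ on vertical edges and to $0$ on horizontal edges.
Since $L(\hat R)=L(R)$, there is a weight $\mu$ on $R$ with $\ell_\mu=\ell_\nu$. It takes finitely
many values, so $N+\mu$ is positive for some constant $N>0$. We metrize the two trees as follows:
\begin{itemize}
\item in $R$, the edge $e$ has length $N+\mu(e)$;
\item in $\hat R$, horizontal edges have length $N$ and vertical edges have length $1$.
\end{itemize}
Let $\eps$ be an edge of $X$, and let $k$ be the number of edges of $R_\eps$. Then $R_\eps$ has length
$Nk+\ell_\mu(\eps)$. By \eqref{eq_cross}, $\hat R_\eps$ has length $Nk+\ell_\nu(\eps)$, which is the
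same.

The distances between the endpoints of a tripod determine the lengths of its legs. Hence, for each
simplex $\sigma$, there is a unique isometry $\phi_\sigma:R_\sigma\to\hat R_\sigma$ sending $f_R(x)$ to
$f_{\hat R}(x)$ for all vertices $x$ of $\sigma$. By uniqueness, $\phi_\sigma$ extends $\phi_\rho$ when
$\rho$ is a face of $\sigma$, and $\phi_{g\sigma}=g\phi_\sigma g^{-1}$ for $g\in G$.

Now let $v$ be a vertex of $R$. Since $X_v$ is connected, the point $\phi_\sigma(v)\in\hat R$ is the
same for all $\sigma\in X_v$. It is therefore fixed by $G_v$. Thus $R$ dominates $\hat R$, which
dominates $U$.
\end{proof}

\subsection{Gluing tripods}\label{sec_glue}

\begin{proof}[Proof of Proposition \ref{prop_res}]
Take disjoint copies $\{\sigma\}\times T_\sigma$ of the finite trees $T_\sigma$. Let $R$ be the graph
obtained by identifying $(\rho,p)$ with $(\sigma,p)$ whenever $\rho$ is a face of $\sigma$ and
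$p\in T_\rho$. The group $G$ acts by $g(\sigma,p)=(g\sigma,gp)$, and $\pi(\sigma,p)=p$ defines an
equivariant map $R\to T$ sending edges to edges. It follows that there is no inversion, and that
$\{\sigma\}\times T_\sigma$ embeds into $R$. Call its image $R_\sigma$, and for $x\in V(X)$ let $f_R(x)$
be the only point of $R_x$. Once $R$ is known to be a tree, this agrees with the notation of Section
\ref{sec_prel}. Assertions (1) and (2) hold by construction, and $R$ is connected because $X$ is.

To see that $R$ is a tree, we show that a given edge $e$ lies on no circuit. For an edge $xy$ of $X$,
define $c(xy)\in\Z/2\Z$ to be $1$ if $e\subset R_{xy}$, and $0$ otherwise. Each edge of a tripod lies
on exactly two of its three sides, so $c$ is a cocycle. As $X$ is simply connected, there is
$b:V(X)\to\Z/2\Z$ with $c(xy)=b(x)+b(y)$.

The finite tree $R_\sigma$ has a unique colouring of its vertices by $\Z/2\Z$ such that
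\begin{itemize}
\item the two ends of an edge have different colours if and only if this edge is $e$;
\item $f_R(x)$ has colour $b(x)$ for each vertex $x$ of $\sigma$.
\end{itemize}
Indeed, the first condition and the colour of one $f_R(x)$ determine a colouring, and any other
$f_R(y)$ then gets the colour $b(x)+c(xy)=b(y)$. By uniqueness, these colourings are compatible with
passing to faces, so they define a colouring of $V(R)$. The colour changes across $e$ and across no
other edge, so no circuit contains $e$.

We finally prove (3). There are finitely many $G$-orbits of pairs $(\sigma,r)$ with $r$ a vertex or an
edge of $R_\sigma$. Hence $R$ has finitely many orbits of edges, and each $G_r$ has finitely many
orbits of vertices in $X_r$. It also has finitely many orbits of edges in $X_r$, since a simplex has
finitely many faces. Thus $G_r$ acts freely on a connected graph with finite quotient, and so it is
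finitely generated.
\end{proof}

\begin{rem}
Simple connectedness was used only to get $H^1(X;\Z/2\Z)=0$. So the proof applies to groups acting
freely and cocompactly on a connected simplicial $2$-complex with this property. These are the almost
finitely presented groups of \cite{Du}.
\end{rem}

\subsection{Relation with earlier work}\label{sec_other}

The tree $R$ is a combinatorial description of the tree dual to a pattern in $X$, as in \cite{Du} and
\cite[Chapter VI]{DD}. The argument modulo $2$ above is Dunwoody's proof that tracks separate. For the
corresponding construction with $\R$-trees, see Levitt--Paulin \cite{LP} and
\cite[Section 4.3]{Be}.

That a pattern is determined by its intersection numbers with the edges is a basic principle of
Haken's theory of normal surfaces \cite{Ha}. The resulting linear structure is studied for group
presentations by Bartholomew and Dunwoody \cite{BD}. We have not found in the literature the use of
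$\dim L(T)$ as a complexity, or the change of metric which turns the equality $L(R)=L(\hat R)$ into
domination. Together they take the place of the count of regions between tracks in \cite{Du}.

Some finiteness principle is unavoidable here. Over finite subgroups, Theorem \ref{thm_main} and
Stallings's theorem on ends imply that finitely presented groups are accessible (see
\cite[Subsection 6.3]{GL09}). In our proof, that principle is the inequality $\dim L(T)\le n$.

\section{Relative JSJ decompositions}\label{sec_rel}

Let $G$ be finitely generated, and let $\calh=\{H_1,\dots,H_p\}$ be a family of subgroups. JSJ trees
\emph{relative to $\calh$} are defined as before, using only the $\cala$-trees in which all the $H_i$
are elliptic. Suppose that $G$ is \emph{finitely presented relative to $\calh$}. This means that
$G=\Gamma/K$ with $\Gamma=F*H_1*\dots*H_p$, where $F$ is free of finite rank, $K$ is normally generated
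by finitely many elements, and the quotient map restricts to the inclusion on each $H_i$. Changing $X$
is enough to recover \cite[Theorem 5.1]{GL09}.

\begin{thm}
Under these assumptions, $G$ has a JSJ tree over $\cala$ relative to $\calh$ with finitely generated
edge stabilizers. If the $H_i$ are finitely generated, then so are its vertex stabilizers.
\end{thm}

\begin{proof}
Let $Z$ be a Bass--Serre tree for $\Gamma$ with finite quotient and trivial edge stabilizers, whose
vertex stabilizers are the trivial group and the conjugates of the $H_i$. Fix a vertex $z$. The group
$K$ acts freely on $Z$, so $Z/K$ is a $G$-graph with fundamental group $K$. For each of finitely many
non-trivial normal generators $w$ of $K$, attach a free $G$-orbit of discs along the translates of the
image of $[z,wz]$. After subdivision we get a simply connected simplicial $2$-complex $X$ with finitely
many orbits of simplices. Its edges and triangles have trivial stabilizers, and its non-trivial vertex
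stabilizers are the non-trivial conjugates of the $H_i$.

With this $X$, a tree has a marking if and only if all the $H_i$ are elliptic in it. In particular,
the marked trees $R$ and $\hat R$ are relative to $\calh$. Apart from the existence of markings,
freeness of the action on $X$ was used only in the last sentence of the proof of Proposition
\ref{prop_res}. So it remains to consider the action of $G_r$ on the connected graph $X_r$, which still
has finite quotient.

If $r$ is an edge, no vertex of $X$ belongs to $X_r$. The action is then free, and $G_r$ is finitely
generated. If $r$ is a vertex, the stabilizer in $G_r$ of a vertex of $X_r$ is trivial or conjugate to
some $H_i$. So $G_r$ is generated by a finite set together with finitely many conjugates of the $H_i$.
\end{proof}

\end{document}
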